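\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A\arabic{applemma}}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\title{Post-Matching Inference with Dependent Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching is a common first step in difference-in-differences studies. The units in
these studies are usually dependent, whereas nearly all distribution theory for
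matching assumes independence. We show that a single standard error gives valid
inference on population treatment effects under one-way or multiway clustering,
spatial dependence and network dependence, provided the matching bias is negligible
or corrected. The result covers nearest-neighbor, greedy and optimal matching, with
or without replacement, as well as coarsened and kernel matching. It follows from a
finite-sample normal approximation that holds on any covariate space and involves the
algorithm only through the largest total weight given to a dependence neighborhood.
We also show that dependence can make matching inconsistent even though parallel
trends hold, because a unit's outcome trend may be related to its neighbors'
covariates. When covariates have some idiosyncratic variation, we prove that this
failure disappears and the same standard error remains valid.
\end{abstract}

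\newpage

\section{Introduction}

Applied researchers often match treated to untreated units on baseline covariates and
then run a two-way fixed effects (2WFE) regression on the reweighted panel.
\citet{LVB} show that the regression should be run one treatment cohort at a time,
and that its usual standard errors are invalid because they ignore the matching step.
Their corrected standard errors assume independent units. Difference-in-differences
(DiD) data are rarely of this kind: states adopt policies, workers share employers,
and adjacent counties share shocks \citep{BDM}. The studies they survey also use many
different matching algorithms.

Dependence is hard to combine with matching. The weight of a control unit depends on
the covariates of units in other clusters, so weighted residuals are dependent across
clusters even when the data are not. Conditioning on the covariates avoids this
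problem, but it discards the sampling variation in treatment effects, which matters
for the population average treatment effect on the treated (ATT). The standard way to
restore that variation is to prove that the conditional variance converges. Such
proofs rely on the geometry of a particular algorithm applied to independent points.

In this paper we give a limit theory that needs neither this geometry nor a limiting
variance. It rests on one deterministic property, which we call stability: when a set
of units is deleted and the rest are rematched, the total change in the remaining
weights is at most the weight of the deleted units. Proposition~\ref{prop:stable}
shows that greedy, optimal and kernel matching are stable. For every stable rule,
Theorem~\ref{thm:bound} bounds the distance between the studentized estimator and the
normal law. The bound allows any covariate space and any pattern of dependence
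neighborhoods. Theorem~\ref{thm:feasible} turns it into a procedure: apply the usual
cluster-robust, spatial or network variance formula to the weighted,
covariate-adjusted residuals.

These results are informative when a control unit's trend is essentially unrelated to
other units' covariates, given its own. Conditional parallel trends does not imply
this form of strict exogeneity. Proposition~\ref{prop:counter} gives a cluster-randomized
experiment in which unmatched DiD is consistent and matched DiD is not.
Theorem~\ref{thm:weak} shows that strict exogeneity can nevertheless be dropped, for
all stable rules that ignore labels and limit the reuse of controls, if each unit's
covariates retain some variation given the rest of the sample. Its proof adds a few
artificial units to the sample. They are too few to affect the estimator, but
numerous enough to hide a unit's neighbors from the algorithm.

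The paper contributes to the large-sample theory of matching
\citep{AI06,AI11,AI12,AS,LDH,Shi}. The closest general frameworks are those of
\citet{LH}, \citet{MSM} and \citet{Liu}, each of which treats a class of procedures
under independent sampling. \citet{Liu} covers kernel matching and nearest-neighbor
matching with replacement, and shows by example that asymptotic normality can fail
without a restriction on the procedure. \citet{Savje} points out that, without
replacement, changing one unit can set off a long chain of rematches, and remarks
that the set of matched controls is more stable than the pairing. We use a precise
form of that remark.

Much less is known about dependent data. \citet{HS} propose a variance estimator for
matching with independent clusters. \citet{Cui} study nearest-neighbor matching with
replacement in a cluster random effects model, assuming bounded moments of the match
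counts and convergence of the conditional variance. We know of no earlier limit
theory for these estimators under multiway, spatial or network dependence. The
ingredients of our standard error are familiar. It applies the formulas of
\citet{Conley}, \citet{CGM} and \citet{KMS} to residuals of the type used by
\citet{OR} and \citet{Cui}. Our contribution is to prove that it works.

Finally, our proofs build on Stein's method for local dependence
\citep{Bolt,CS,CR}. \citet{Zhang} and \citet{CSZ} treat self-normalized sums of
locally dependent terms. Our summands are not locally dependent, because all the
weights are chosen jointly. \citet{CL} use a related notion of neighborhood stability
to show that the effect of a machine learning first step is negligible. Here the
first step is not negligible, and its randomness enters the variance.

Section~\ref{sec:setup} introduces the model and Section~\ref{sec:est} the estimators.
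Section~\ref{sec:inf} contains the normal approximation and its consequences,
Section~\ref{sec:ext} removes strict exogeneity, and Section~\ref{sec:concl}
concludes. All proofs are in the appendix.

\section{Setup and Identification}\label{sec:setup}

We observe $n$ units over a fixed number $T$ of periods. Unit $i$ enters treatment in
period $t_i^*\in\{2,\ldots,T,\infty\}$ and has baseline covariates $X_i$ in a standard
Borel space $\mathcal X$. Write $W_i=(X_i,t_i^*)$, $\W=(W_1,\ldots,W_n)$ and
$Z_i=(W_i,Y_{i1},\ldots,Y_{iT})$. Let $Y_{it}(0)$ be the untreated potential outcome
and $\tau_{it}=Y_{it}-Y_{it}(0)$. The units have a common marginal distribution with
integrable potential outcomes, but they need not be independent. Their joint
distribution and the space $\mathcal X$ may change with $n$.

\begin{assumption}[No anticipation and conditional parallel trends]\label{as:cpt}
$Y_{it}=Y_{it}(0)$ for $t<t_i^*$, and $\E[Y_{it}(0)-Y_{it-1}(0)|X_i,t_i^*]$ does not
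depend on $t_i^*$.
\end{assumption}

Fix a set $\mathcal C$ of treated cohorts, and let $I_i=\1(t_i^*\in\mathcal C)$ and
$N_1=\sum_iI_i$. We call units with $I_i=1$ treated and units with $t_i^*=\infty$
controls. Sums over $s$ run over $\mathcal C$. For each $s$, fix a contrast
$\Delta Y_i^s=\sum_t\lambda_{st}Y_{it}$ with $\sum_t\lambda_{st}=0$. The parameter of
interest is
\[
\theta=\E\Big[\sum_t\lambda_{t_i^*t}\,\tau_{it}\,\Big|\,I_i=1\Big].
\]
With one cohort, and $\Delta Y_i^s$ the post-treatment average minus the pre-treatment
average, this is the average ATT of \citet{LVB}. With
$\lambda_{st}=\1(t=s+e)-\1(t=s-1)$, it is the event-study effect at horizon $e$,
averaged over cohorts. Let $\mu_s(x)=\E[\sum_t\lambda_{st}Y_{it}(0)|X_i=x]$ and define
the residuals
\[
a_i=\sum_s\1(t_i^*=s)\big(\Delta Y_i^s-\mu_s(X_i)-\theta\big),\qquad
\varepsilon_i^s=\1(t_i^*=\infty)\big(\Delta Y_i^s-\mu_s(X_i)\big).
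\]
The usual identification argument takes the following form.

\begin{lemma}\label{lem:id}
Under Assumption~\ref{as:cpt}, $\E[a_i]=0$ and $\E[\varepsilon_i^s|W_i]=0$.
\end{lemma}

\begin{assumption}[Moments]\label{as:mom}
For some $p\in[3,\infty]$, the $L^p$ norms of $a_i$ and $\varepsilon_i^s$ conditional
on $\W$ are bounded by a constant.
\end{assumption}

Dependence is described by known, nonrandom neighborhoods
$\N_i\subset\{1,\ldots,n\}$ of size at most $d$, such that $i\in\N_i$, and $j\in\N_i$
if and only if $i\in\N_j$. For instance, $\N_i$ may consist of the units that share at
least one cluster with $i$, or of those within a given geographic or network distance.
The size $d$ may grow with $n$. Let $\F_i=\sigma(Z_j:j\notin\N_i)$ and
\begin{equation}\label{eq:rho}
\rho^2=\sum_i\E\Big[\E[a_i|\F_i]^2+\sum_s\E[\varepsilon_i^s|\W,\F_i]^2\Big].
\end{equation}
This number measures how well residuals can be predicted from outside their
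neighborhoods and, for controls, from other units' covariates and cohorts. With
independent clusters, $\rho=0$ exactly when each $\varepsilon_i^s$ has mean zero given
the covariates and cohorts in its own cluster. Theorems~\ref{thm:bound}
and~\ref{thm:feasible} use $\rho$ in place of any independence assumption. The next
two conditions are imposed only where stated.

\begin{assumption}[Local dependence]\label{as:ld}
For every $i$, $Z_i$ is independent of $\F_i$.
\end{assumption}

\begin{assumption}[Idiosyncratic covariate variation]\label{as:idio}
There are a constant $c>0$ and a probability measure $\nu$ on $\mathcal X$ such that
$\P[t_i^*=\infty]\ge c$ and, conditional on $t_i^*$ and $(Z_j)_{j\ne i}$, $X_i$ has a
density with respect to $\nu$ with values in $[c,1/c]$.
\end{assumption}

The density condition holds if units are independent given some latent shocks, and
$X_i$ has such a density given $t_i^*$ and the shocks. It allows treatment to be
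assigned by cluster and covariate distributions to differ across clusters. It excludes
covariates that are constant within clusters. Throughout, $C$ denotes a constant that
does not depend on $n$, $d$ or the neighborhoods.

\section{Post-Matching Estimation}\label{sec:est}

A matching rule gives each treated unit $i$ weights $w_{ij}\ge0$ on the controls $j$,
with $\sum_jw_{ij}\le1$. It is defined on every finite sample and uses only the
labels, cohorts and covariates in that sample. Let $K_j^s=\sum_{i:t_i^*=s}w_{ij}$,
which is zero unless $j$ is a control. Let $K_j^s(A)$ be the same quantity when the
rule is rerun without the units in $A$. The \emph{load} of unit $j$ is
$\kappa_j=I_j+\sum_sK_j^s$, so $\sum_j\kappa_j\le2n$. The rule is \emph{stable} if, for
every sample and every $A$,
\begin{equation}\label{eq:stable}
\sum_{j\notin A}\sum_s\big|K_j^s-K_j^s(A)\big|\le\sum_{j\in A}\kappa_j .
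\end{equation}

We consider three families of rules, each applied separately to every cohort. In the
first two, a treated unit receives at most $M$ matches, each with weight $1/M$, and a
control is used at most $J\in\{1,2,\ldots,\infty\}$ times. Some pairs may be forbidden,
for example by a caliper, and the allowed pairs are strictly ordered. Whether a pair is
allowed, its distance, and the relative order of two pairs depend only on the units
involved.
\begin{enumerate}
\item \emph{Greedy matching} scans the pairs in order and accepts a pair if neither
member has reached its limit. Ordering by distance with $J=\infty$ gives
nearest-neighbor matching with replacement. Ordering by treated unit and then by
distance, with $J=1$, gives sequential matching without replacement.
\item \emph{Optimal matching} minimizes total distance among the feasible sets of
pairs of largest size. Remaining ties are broken lexicographically.
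\item \emph{Kernel matching} sets $w_{ij}=k(X_i,X_j)/\sum_{l}k(X_i,X_l)$ for a given
$k\ge0$, where $l$ runs over controls and $0/0=0$. This includes exact, coarsened exact
and radius matching.
\end{enumerate}

\begin{proposition}\label{prop:stable}
Greedy, optimal and kernel matching are stable.
\end{proposition}

A deletion can change many pairs. Along a chain of rematches, however, every
intermediate control loses one partner and gains another, so its weight is unchanged.

Given regression adjustments $\hat m_s$, which may be zero, the estimator is
\begin{equation}\label{eq:est}
\hat\theta=\frac1{N_1}\sum_s\sum_i\big(\1(t_i^*=s)-K_i^s\big)
\big(\Delta Y_i^s-\hat m_s(X_i)\big).
\end{equation}
With one cohort, nearest-neighbor matching and $\hat m_s=0$, this is the pairwise
matched 2WFE estimator in Proposition~2 of \citet{LVB}. Taking $\hat m_s$ to be an
estimator of $\mu_s$ gives the bias correction of \citet{AI11}. Substituting the
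residuals yields
\[
\hat\theta-\theta=B+\frac S{N_1},\qquad S=\sum_iu_i,\qquad
u_i=a_i-\sum_sK_i^s\varepsilon_i^s,
\]
where $B=N_1^{-1}\sum_s\sum_i(\1(t_i^*=s)-K_i^s)(\mu_s-\hat m_s)(X_i)$ is the matching
bias. If every treated unit has $\sum_jw_{ij}=1$, then $|B|$ is at most the average
matching distance times the largest Lipschitz constant of the $\mu_s-\hat m_s$.

\section{Asymptotic Distribution and Inference}\label{sec:inf}

Let $\hat\mu_s$ be an estimator of $\mu_s$, which may use the whole sample. The
proposed standard error is $\hat V^{1/2}/N_1$, where
\begin{equation}\label{eq:vhat}
\hat V=\sum_i\sum_{j\in\N_i}\hat u_i\hat u_j,\qquad
\hat u_i=\sum_s\big(\1(t_i^*=s)-K_i^s\big)\big(\Delta Y_i^s-\hat\mu_s(X_i)\big)
-I_i\hat\theta .
\end{equation}
The neighborhoods are not enlarged to include matched units, and no rematching is
required. We first study the infeasible version $V=\sum_i\sum_{j\in\N_i}u_iu_j$. A
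studentized statistic is set to zero when its variance estimate is not positive. Define
\[
L=\max_i\sum_{j\in\N_i}\kappa_j,\qquad \ell=\E[L^2]^{1/2},\qquad
\Lambda(v)=\frac{n^{1+2/p}\ell^2}{v^{3/2}}+n\rho\Big(\frac1{\sqrt v}+\frac\ell v\Big).
\]
The largest neighborhood load $L$ can be read off the matched sample.

\begin{theorem}\label{thm:bound}
Under Assumptions~\ref{as:cpt} and~\ref{as:mom}, for every stable rule, every $v>0$ and
every $R\ge1$,
\begin{align}
\sup_x\big|\P[S/\sqrt V\le x]-\Phi(x)\big|&\le C\sqrt{\Lambda(v)}+\P[V<v],
\label{eq:be}\\
\P[V<v]&\le\P\big[|S|\le R\sqrt v\big]+C/R^2+C\Lambda(v).\label{eq:small}
\end{align}
The constant $C$ depends only on $T$ and the bound in Assumption~\ref{as:mom}.
\end{theorem}

The algorithm and the dimension of the covariates enter $\Lambda$ only through $\ell$.
Inequality \eqref{eq:small} says that $V$ can be small only if the estimation error is
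small too, so no separate analysis of $V$ is needed. In particular, $V$ need not
concentrate. If all residuals share a random volatility, for instance, the estimator
can have a non-normal limit while the theorem still applies.

For feasible inference we need a lower bound $\sigma_n$ on the order of $S$.

\begin{assumption}[Rates]\label{as:rates}
There are numbers $\sigma_n>0$ such that:
\begin{enumerate}
\item $\sigma_n/|S|=O_\P(1)$ and $n/N_1=O_\P(1)$;
\item $B=o_\P(\sigma_n/n)$;
\item $\max_{i,s}|\hat\mu_s(X_i)-\mu_s(X_i)|=o_\P(\min\{1,\sigma_n^2/(n\ell)\})$.
\end{enumerate}
\end{assumption}

The condition on $S$ is mild. By the Kolmogorov--Rogozin inequality, a sum of $k$
independent copies of a nondegenerate variable falls in a given interval of length $t$
with probability at most $C(1+t)/\sqrt k$. Hence $\sigma_n^2=n$ is allowed if the
treated contrasts contain such noise, independent of everything else. If treatment is
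assigned to a growing number of clusters of size $d$, and the noise is a cluster
effect, then $\sigma_n^2=nd$ is allowed.

\begin{theorem}\label{thm:feasible}
Suppose that Assumptions~\ref{as:cpt}, \ref{as:mom} and~\ref{as:rates} hold, the rule
is stable, and $\Lambda(\sigma_n^2)\to0$. Then
\begin{equation}\label{eq:clt}
\frac{\hat\theta-\theta}{\hat V^{1/2}/N_1}\to_{\mathcal D}N(0,1).
\end{equation}
\end{theorem}

\subsection{Matching with Bounded Reuse}

When $J$ is fixed, as in matching without replacement, $\ell\le Cd$ whatever the
covariates are. The condition $\Lambda(\sigma_n^2)\to0$ then holds in each of the
following cases.
\begin{itemize}
\item \emph{Clusters.} There are $G=n/d\to\infty$ equal clusters, $\rho=0$, $p=\infty$
and $\sigma_n^2=nd$. Here $\Lambda(\sigma_n^2)=O(G^{-1/2})$, however large the
clusters are.
\item \emph{Networks and multiway clusters.} The neighborhoods are arbitrary,
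$\rho=0$, $\sigma_n^2=n$ and $d=o(n^{1/4-1/p})$.
\item \emph{Spatial data.} Units occupy distinct sites of $\mathbb Z^k$, $p=\infty$ and
$\sigma_n^2=n$. For neighborhoods of radius $r$, the conditional means in
\eqref{eq:rho} have $L^2$ norm $O(r^{-\beta})$ with $\beta>4k$. One takes $r=n^\alpha$
with $1/\beta<\alpha<1/(4k)$.
\end{itemize}
The bias condition in Assumption~\ref{as:rates} is a separate requirement. Even with
independent units, it can fail when controls are locally scarce \citep{Savje}.

\subsection{Nearest-Neighbor Matching with Replacement}

With replacement, the loads are random. Overlap suffices to control them, without any
density or support condition.

\begin{proposition}\label{prop:nn}
Consider Euclidean nearest-neighbor matching with replacement on $\mathbb R^q$, with
$M$ and $q$ fixed. Suppose that Assumption~\ref{as:ld} holds, $X_i$ has no atoms, and
$\P[I_i=1|X_i]\le C\,\P[t_i^*=\infty|X_i]$. Let $d_0=1$ if Assumption~\ref{as:idio}
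holds and $d\le n/\log^2n$, and let $d_0=d$ otherwise. Then
\[
\P\big[\max_j\kappa_j>Cd_0\log n\big]\le Cn^{-3}\qquad\text{and}\qquad
\ell\le Cd\,d_0\log n .
\]
If also $X_i\in[0,1]^q$, then
$n^{-1}\sum_{i,j}w_{ij}\norm{X_i-X_j}=O_\P\big((d_0\log^2n/n)^{1/q}\big)$.
\end{proposition}

For example, take bounded covariates, bounded $d$, $\rho=0$, $p>4$ and $\sigma_n^2=n$.
Then $\Lambda(\sigma_n^2)\to0$. Parts 2 and 3 of Assumption~\ref{as:rates} hold if
$\mu_s-\hat m_s$ has Lipschitz constant $o_\P(n^{1/q-1/2}\log^{-2/q}n)$ and $\hat\mu_s$
has uniform error $o_\P(1/\log n)$. Independent sampling is the case $d=1$.

Large clusters make the bias less important. Under Assumption~\ref{as:idio}, with
bounded covariates, $G$ equal clusters, $\rho=0$, $p=\infty$ and $\sigma_n^2=nd$, we
have $\Lambda(\sigma_n^2)=O(G^{-1/2}\log^2n)$. If the $\mu_s$ are Lipschitz and
$\log^4n\ll G\ll(n/\log^2n)^{2/q}$, the matched 2WFE estimator needs no bias
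correction.

\section{Extension to Covariates That Are Not Strictly Exogenous}\label{sec:ext}

Assumption~\ref{as:cpt} conditions only on a unit's own covariates. If a worker's
earnings growth also depends on the education of coworkers, $\rho$ is large even when
firms are independent. The consequences can go beyond standard errors.

\begin{proposition}\label{prop:counter}
There is a design with $T=2$, independent clusters of size two, a uniform scalar
covariate, bounded outcomes and treatment randomized by cluster, in which
Assumptions~\ref{as:cpt}--\ref{as:ld} hold and $\theta=0$, but single-nearest-neighbor
matching with replacement and $\hat m_s=0$ has $B=0$ and $\hat\theta\to_\P1/3$.
\end{proposition}

In this design some cluster members have the same covariate value. They compete for
the same treated units and are therefore underweighted. Assumption~\ref{as:idio}
excludes this, and our last result shows that it can replace strict exogeneity
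altogether.

Call a rule \emph{anonymous} if relabeling the units relabels the weights in the same
way. Greedy and optimal matching are anonymous when priorities and ties are decided by
independent uniform marks. We count these marks among the covariates and ignore the
null event that two of them coincide.

\begin{theorem}\label{thm:weak}
Suppose that Assumptions~\ref{as:cpt}--\ref{as:rates} hold with $\sigma_n^2\ge n$. Let
the rule be stable and anonymous, with all loads at most $\bar\kappa=\bar\kappa_n\ge1$
in every sample. If
\[
(d\bar\kappa)^2=o\big(\min\{n^{1/2-2/p},\ n^{1/4}/\log n\}\big),
\]
then \eqref{eq:clt} holds, whatever the value of $\rho$.
\end{theorem}

For greedy or optimal matching without replacement and $p\ge8$, the theorem allows any
network with $d=O(n^\alpha)$, $\alpha<1/8$, and any covariate space. It also covers
nearest-neighbor matching with replacement on atomless covariates in $\mathbb R^q$,
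with $\bar\kappa=C\log n$ and with $d\log n$ in place of $\ell$. Indeed, by
Proposition~\ref{prop:nn}, this rule coincides with probability tending to one with
greedy matching under a limit $J$ of order $\log n$.

\section{Conclusion}\label{sec:concl}

Standard errors designed for sample means of dependent data remain valid after
matching, once they are applied to the residuals in \eqref{eq:vhat}. The reason is a
deletion inequality shared by the common matching algorithms. Under strict exogeneity
the covariates may be arbitrary, provided no neighborhood receives too much weight.
Without it, matching can be inconsistent, and idiosyncratic variation in the covariates
restores validity.

The results have limits. They take the neighborhoods as known and require the matching
bias to be negligible. Proposition~\ref{prop:stable} treats the distance as given, so
it does not cover a metric or propensity score estimated on the same sample, as in
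\citet{AI16}. We also do not claim that the square root in \eqref{eq:be} or the
exponent $1/8$ is optimal.

\newpage
\newpage
\appendix

\section{Auxiliary Results}

\begin{applemma}\label{lem:stein}
Let $u$ be a random vector in $\mathbb R^n$, $S=\sum_iu_i$ and
$V=\sum_i\sum_{j\in\N_i}u_iu_j$. For each $i$, let $\mathcal A_i$ and $\G_i$ be
$\sigma$-fields such that $(u_j)_{j\notin\N_i}$ is $\G_i$-measurable, and let $u^{(i)}$
be an $\mathcal A_i$-measurable vector that vanishes on $\N_i$. Suppose that
$\max_i\norm{u-u^{(i)}}_1\le H$, where $\E[\norm u_1(1+H^2)]<\infty$. Define
\[
Q_l=\sum_{i\notin\N_l}u_i\big(u_l-u_l^{(i)}\big),\qquad
e_1=\sum_i\E\big|\E[u_i|\mathcal A_i]\big|,\qquad
e_2=\sum_l\E\big|\E[Q_l|\G_l]\big|.
\]
Then \eqref{eq:be} and \eqref{eq:small} hold, with an absolute constant $C$ and with
$\Lambda(v)$ replaced by
\[
\Lambda^*(v)=\E\big[\norm u_1H^2\big]/v^{3/2}+e_1/\sqrt v+e_2/v .
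\]
\end{applemma}

\begin{applemma}\label{lem:conc}
Under Assumption~\ref{as:ld}, let $\xi=\sum_{i\in\mathcal I}\1(W_i\in E)$ for a set of
units $\mathcal I$ and a measurable set $E$. For $x>0$,
\[
\P[\xi\ge2\E\xi+x]\le e^{-x/d},\qquad\P[\xi\le\E\xi/2-x]\le e^{-x/d}.
\]
If $\mathcal I$ is disjoint from $\bigcup_{k\in A}\N_k$, the same holds conditionally
on $(Z_k)_{k\in A}$, and $E$ may then depend on these variables.
\end{applemma}

\section{Proofs of Main Results}

Write $b_i=\max\{|a_i|,\max_s|\varepsilon_i^s|\}$ and $b=\max_ib_i$. Then
$|u_i|\le\kappa_ib_i$. Conditional on $\W$, the $L^p$ norms of $b_i$ and $b$ are at
most $C$ and $Cn^{1/p}$, respectively.

\subsection*{Proof of Lemma \ref{lem:id}}

Because $\sum_t\lambda_{st}=0$, the contrast $\sum_t\lambda_{st}Y_{it}(0)$ is a linear
combination of first differences. Its mean given $W_i$ is therefore $\mu_s(X_i)$. For
controls it equals $\Delta Y_i^s$, which gives the second claim. For cohort $s$ it
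equals $\Delta Y_i^s-\sum_t\lambda_{st}\tau_{it}$, which gives the first by the
definition of $\theta$. $\square$

\subsection*{Proof of Proposition \ref{prop:stable}}

It suffices to treat one cohort and sum over cohorts. For greedy and optimal matching,
let $\deg(j)$ and $\deg'(j)$ be the numbers of partners of unit $j$ in the full sample
and in the sample without $A$. We show that
\begin{equation}\label{eq:deg}
\sum_{j\notin A}|\deg(j)-\deg'(j)|\le\sum_{j\in A}\deg(j).
\end{equation}
Dividing by $M$ gives \eqref{eq:stable}.

\emph{Greedy matching.} Run the two scans together and track the left side of
\eqref{eq:deg}. An accepted pair that meets $A$ raises it by at most one. If a pair
outside $A$ is accepted in exactly one scan, one of its members has reached its limit
in the rejecting scan but not in the accepting scan. The discrepancy of that member
falls by one, and that of the other member rises by at most one. All other pairs have
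no effect. This proves \eqref{eq:deg}.

\emph{Optimal matching.} We use the classical alternating path argument. Give each pair
the value $(1,-\text{distance},2^{-\text{rank}})$, with ranks taken in the full sample.
The two solutions $\mathcal M$ and $\mathcal M'$ maximize the total value in the
lexicographic order. Orient the pairs in $\mathcal M\setminus\mathcal M'$ from treated
to control, and those in $\mathcal M'\setminus\mathcal M$ from control to treated. This
directed graph decomposes into edge-disjoint directed cycles and paths, where the paths
run from units with excess out-degree to units with excess in-degree. Unit $j$ is an
endpoint of exactly $|\deg(j)-\deg'(j)|$ paths, with $\deg'=0$ on $A$.

Switching the pairs along one piece, in either solution, leaves every degree between
$\deg$ and $\deg'$. If the piece avoids $A$, both switches are therefore feasible. They
change the two total values by opposite amounts, which are nonzero because of the third
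coordinate. This contradicts optimality, so every piece meets $A$. A unit of $A$ has no
pairs in $\mathcal M'$ and can only be an endpoint. Hence there are at most
$\sum_{j\in A}\deg(j)$ pieces, each a path with at most one endpoint outside $A$. This
proves \eqref{eq:deg}.

\emph{Kernel matching.} A deleted treated unit removes total weight at most one. For a
remaining treated unit $i$, the weights on the remaining controls weakly increase, in
total by at most $\sum_{j\in A}w_{ij}$. Summing over $i$ gives \eqref{eq:stable}.
$\square$

\subsection*{Proof of Theorem \ref{thm:bound}}

Apply Lemma~\ref{lem:stein} with $\mathcal A_i=\F_i$, $\G_i=\sigma(\W,\F_i)$ and
\[
u_j^{(i)}=\1(j\notin\N_i)\Big(a_j-\sum_sK_j^s(\N_i)\varepsilon_j^s\Big).
\]
The entries in $\N_i$ contribute at most $bL$ to $\norm{u-u^{(i)}}_1$. By stability, so
do the others, and we may take $H=2bL$. The loads are functions of $\W$ and $p\ge3$, so
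H\"older's inequality gives
\[
\E[\norm u_1H^2]\le4\,\E\Big[L^2\sum_i\kappa_i\E[b_ib^2|\W]\Big]\le Cn^{1+2/p}\ell^2 .
\]
Let $r^2=\sum_i(\E[a_i|\F_i]^2+\sum_s\E[\varepsilon_i^s|\G_i]^2)$, so that
$\E[r^2]=\rho^2$. Conditioning $K_i^s\varepsilon_i^s$ first on $\G_i$, we get
$e_1\le\E[(n+\sum_{i,s}K_i^s)r]\le2n\rho$. For $i\notin\N_l$, both $u_i$ and all the
weights are $\G_l$-measurable, so
\[
\E[Q_l|\G_l]=-\sum_{i\notin\N_l}u_i\sum_s\big(K_l^s-K_l^s(\N_i)\big)
\E[\varepsilon_l^s|\G_l].
\]
Sum the absolute values over $l$ for fixed $i$ and use stability. Since
$\E[\norm u_1^2|\W]\le Cn^2$, this gives $e_2\le\E[\norm u_1Lr]\le Cn\ell\rho$. Hence
$\Lambda^*(v)\le C\Lambda(v)$. $\square$

\subsection*{Proof of Theorem \ref{thm:feasible}}

Fix $\delta\in(0,1)$ and apply Theorem~\ref{thm:bound} with $v=\delta\sigma_n^2$ and
$R=\delta^{-1/4}$. Since $\Lambda(v)\le\delta^{-3/2}\Lambda(\sigma_n^2)\to0$,
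\[
\limsup_n\P[V<\delta\sigma_n^2]\le
\limsup_n\P[|S|\le\delta^{1/4}\sigma_n]+C\delta^{1/2}.
\]
The right side vanishes as $\delta\to0$. Thus $\P[V>0]\to1$ and, by \eqref{eq:be},
\begin{equation}\label{eq:oracle}
\sigma_n^2/V=O_\P(1),\qquad S/\sqrt V\to_{\mathcal D}N(0,1).
\end{equation}
Next, $\norm u_1=O_\P(n)$ and $|V|\le\norm u_1bL=O_\P(n^{1+1/p}\ell)$, so
$\sigma_n=O(n)$ and $\sigma_n^2=O(n^{1+1/p}\ell)$. It follows that
$\ell/\sigma_n=(\ell^2/\sigma_n^3)(\sigma_n^2/\ell)=O(\Lambda(\sigma_n^2))$. In
particular, $\ell=o(\sigma_n)$ and $\ell=o(n)$.

By \eqref{eq:oracle} and Assumption~\ref{as:rates}, $N_1B=o_\P(\sqrt V)$ and
$\hat\theta-\theta=O_\P(\sqrt V/n)$. Let
$\hat\delta=|\hat\theta-\theta|+\max_{i,s}|\hat\mu_s(X_i)-\mu_s(X_i)|$. Then
$|\hat u_i-u_i|\le\hat\delta\kappa_i$, and so
\[
|\hat V-V|\le2\hat\delta L\norm u_1+2n\hat\delta^2L
=o_\P(\sigma_n^2)+O_\P\big(\ell\sqrt V+\ell V/n\big)=o_\P(V).
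\]
Slutsky's theorem completes the proof. $\square$

\subsection*{Proof of Proposition \ref{prop:nn}}

For $E\subset\mathbb R^q$, let $n_1(E)$ and $n_0(E)$ count the treated units and the
controls with covariates in $E$. Suppose that $E$ is fixed or is determined by two
given units $i,j$. We claim that, except with probability $Cn^{-q-5}$,
\begin{equation}\label{eq:count}
n_1(E)\le C\big(n_0(E)+d_0\log n\big).
\end{equation}
For $d_0=d$, condition on $Z_i,Z_j$ and discard the at most $2d$ units in
$\N_i\cup\N_j$. By overlap, the expected treated count among the rest is at most $C$
times the expected control count. Apply Lemma~\ref{lem:conc} to both counts with
$x=(q+5)d\log n$.

For $d_0=1$ under Assumption~\ref{as:idio}, Lemma~\ref{lem:conc} shows that the number
of controls satisfies $N_0\ge cn/4$ except with probability $e^{-cn/(4d)}$. Condition on
all cohorts and on $X_i,X_j$, and reveal the other covariates one at a time. Each has
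conditional density in $[c,1/c]$. So $n_1(E)-2$ is stochastically smaller than a
binomial variable with mean at most $n\nu(E)/c$, and $n_0(E)$ is stochastically larger
than one with mean $(N_0-2)c\nu(E)$. The binomial tail bounds, which are the case $d=1$
of Lemma~\ref{lem:conc}, give \eqref{eq:count}.

Following \citet{Stone}, cover $\mathbb R^q\setminus\{0\}$ by finitely many cones,
excluding the origin, in each of which all angles are less than $\pi/3$. With
probability at least $1-Cn^{-3}$, \eqref{eq:count} holds for all the sets
\[
E_{ij\Gamma}=\{x\in X_j+\Gamma:\norm{x-X_j}\le\norm{X_i-X_j}\},
\]
where $\Gamma$ is one of the cones. Given a control $j$ and a cone $\Gamma$, let $i$ be
a farthest treated unit in $X_j+\Gamma$ that is matched to $j$. By the law of cosines,
every point of $E_{ij\Gamma}$ is strictly closer to $X_i$ than $X_j$ is. Hence
$n_0(E_{ij\Gamma})<M$, and at most $Cd_0\log n$ units in this cone are matched to $j$.
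Other units located exactly at $X_j$ almost surely belong to $\N_j$, and there are none
under Assumption~\ref{as:idio}. This bounds $\max_j\kappa_j$. The bound on $\ell$
follows from $L\le\min\{d\max_j\kappa_j,2n\}$.

Finally, with probability tending to one, \eqref{eq:count} holds for all dyadic cubes
of side $h\ge1/n$ in $[0,1]^q$. A treated unit with a match farther than $\sqrt q\,h$
lies in a cube of side $h$ with fewer than $M$ controls. There are at most
$Ch^{-q}d_0\log n$ such units. Summing over dyadic $h\in[1/n,1]$,
\[
\sum_{i,j}w_{ij}\norm{X_i-X_j}\le C+C\sum_hh\min\{n,h^{-q}d_0\log n\}
\le Cn(d_0\log^2n/n)^{1/q}.\quad\square
\]

\subsection*{Proof of Proposition \ref{prop:counter}}

Each cluster tosses two independent fair coins. The first decides whether both members
are treated in period 2 or never. The second gives a sign $\xi=\pm1$. If $\xi=1$, the
members share one uniform covariate on $[0,1]$. If $\xi=-1$, they draw independent
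uniform covariates. Regardless of treatment, $Y_{i1}=0$ and $Y_{i2}=\xi$, and we take
$\Delta Y_i=Y_{i2}-Y_{i1}$. For a single unit, $X_i$, $t_i^*$ and $\Delta Y_i$ are
independent. So the assumptions hold with $\mu_2=0$, $\theta=0$ and $B=0$. The treated
mean of $\Delta Y_i$ tends to zero.

Let $G_+$ and $G_-$ count the control clusters of each sign. The controls occupy
$G_++2G_-$ independent uniform locations. Condition on $G_\pm$, the set of these
locations and the treated covariates. The locations with sign $+1$ then form a uniformly
random subset of size $G_+$. Let $\pi_k$ be the share of treated units matched to
location $k$. The matched control mean has conditional expectation
$(G_+-2G_-)/(G_++2G_-)\to_\P-1/3$. The signs are negatively correlated, so its
conditional variance is at most $\sum_k\pi_k^2\le\max_k\pi_k$. This tends to zero in
probability, because the largest gap between locations vanishes and the empirical
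distribution function of the treated covariates converges uniformly. Hence
$\hat\theta\to_\P1/3$. $\square$

\subsection*{Proof of Theorem \ref{thm:weak}}

All bounds below are for large $n$.

\emph{Step 1: adding artificial units.} Let $m=\sqrt n/(\bar\kappa\log n)$.
Independently of the data, draw for each of the $T$ possible cohorts a Poisson process of
covariates with intensity $m\nu$. Let $\Ph$ be the resulting unordered collection of
artificial units. Let $\tilde K_j^s(A)$ be the weight of a real unit $j$ when the rule
is run on $\Ph$ and the real units outside $A$, and put
$\tilde K_j^s=\tilde K_j^s(\emptyset)$. Define
$\tilde u,\tilde u^{(i)}\in\mathbb R^n$, $\tilde S$ and $\tilde V$ as before, with
$\tilde K$ in place of $K$.

Stability, applied to the deletion of $\Ph$, gives
$\sum_{j,s}|\tilde K_j^s-K_j^s|\le\bar\kappa|\Ph|$. Thus
$\E\norm{\tilde u-u}_1\le C\bar\kappa m=o(\sqrt n)$, and
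\begin{equation}\label{eq:close}
\tilde S-S=o_\P(\sqrt n),\qquad
|\tilde V-V|\le2bd\bar\kappa\norm{\tilde u-u}_1=o_\P(n).
\end{equation}
Let $\Omega_l$ be the unordered collection formed by $\Ph$ together with the $W_j$,
$j\in\N_l\setminus\{l\}$. We apply Lemma~\ref{lem:stein} to $\tilde u$ with
\[
\mathcal A_i=\sigma(\F_i,\Ph),\qquad\G_l=\sigma(W_l,\F_l,\Omega_l),\qquad
H=2bd\bar\kappa .
\]
By anonymity, $\tilde u_j$ is $\G_l$-measurable for $j\notin\N_l$. The loads now sum to
at most $2(n+|\Ph|)$, so as before
$\E[\norm{\tilde u}_1H^2]\le Cn^{1+2/p}(d\bar\kappa)^2=o(n^{3/2})$. We next show that
$e_1=o(\sqrt n)$ and $e_2=o(n)$.

\emph{Step 2: a deletion rarely affects a given unit.} Fix $A$ with $|A|\le d$. For
$l\notin A$ let $D_l=\sum_s|\tilde K_l^s-\tilde K_l^s(A)|$. We claim that
\begin{equation}\label{eq:swap}
\E[D_l]\le Cd\bar\kappa/n .
\end{equation}
Condition on $\Ph$ and all cohorts. We may assume that $l$ is a control, since otherwise
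$D_l=0$. Let $k\notin A$ be another control. By anonymity, exchanging $X_l$ and $X_k$
turns $D_l$ into $D_k$. Given the other covariates, the joint density of $(X_l,X_k)$
lies in $[c^2,c^{-2}]$. So the conditional mean of $D_l$ is at most $c^{-4}$ times that
of $D_k$. Now average over $k$ and use $\sum_{k\notin A}D_k\le d\bar\kappa$. By
Lemma~\ref{lem:conc}, there are at least $cn/8$ choices of $k$ except with probability
$e^{-cn/(4d)}\le1/n$. Since $D_l\le2\bar\kappa$ always, \eqref{eq:swap} follows.

The weight $\tilde K_i^s(\N_i\setminus\{i\})$ is determined by $W_i$ and $\mathcal A_i$,
and $Z_i$ is independent of $\mathcal A_i$. By Lemma~\ref{lem:id},
$a_i-\sum_s\tilde K_i^s(\N_i\setminus\{i\})\varepsilon_i^s$ has mean zero given
$\mathcal A_i$. Comparing it with $\tilde u_i$ and using \eqref{eq:swap} gives
$e_1\le Cd\bar\kappa=o(\sqrt n)$.

Split $Q_l=Q_l'+Q_l''$, where $Q_l'$ contains the terms with
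$\N_i\cap\N_l\ne\emptyset$. There are at most $d^2$ of them. By \eqref{eq:swap} and
Assumption~\ref{as:mom}, each has absolute mean at most $Cd\bar\kappa^2/n$. Hence
$\sum_l\E|Q_l'|\le Cd^3\bar\kappa^2=o(n)$.

\emph{Step 3: the artificial units hide the neighbors.} Let
$\gamma=C_0\sqrt{\log n/m}$ for a large constant $C_0$. By the rate condition,
\begin{equation}\label{eq:gamma}
d\gamma\le d^2\bar\kappa\gamma=C_0d^2\bar\kappa^{3/2}n^{-1/4}\log n\to0 .
\end{equation}
We claim that every $\G_l$-measurable $\Psi$ with $|\Psi|\le1$ satisfies
\begin{equation}\label{eq:mask}
\big|\E[\Psi\varepsilon_l^s\,|\,\F_l]\big|\le
Cd\gamma\,\E\big[|\Psi\varepsilon_l^s|\,\big|\,\F_l\big]+Cn^{-4}.
\end{equation}
By taking positive and negative parts, we may assume that $\Psi=\Psi(\Omega_l)$ for a
function with values in $[0,1]$. Its other arguments, $W_l$ and $(Z_j)_{j\notin\N_l}$,
are suppressed. Let $\mathcal H$ be generated by $Z_l$, $\F_l$ and all cohorts. List
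$\N_l\setminus\{l\}$ as $j_1,\ldots,j_k$, and put
\[
\psi_r=\E\big[\Psi(\Ph+W_{j_1}+\cdots+W_{j_r})\,\big|\,\mathcal H\big],
\qquad0\le r\le k,
\]
where $+$ adds a point to the collection.

Condition on $\mathcal H$ and $X_{j_1},\ldots,X_{j_{r-1}}$. By
Assumption~\ref{as:idio}, $X_{j_r}$ has a density $\varphi\le1/c$, and it is independent
of $\Ph$. The Mecke equation \citep[Theorem~4.1]{LP} states that a Poisson process
$\Ph$ with intensity $\pi$ satisfies
$\E\sum_{w\in\Ph}F(w,\Ph)=\int\E F(w,\Ph+w)\,\pi(dw)$ for $F\ge0$. For any function $F$
with values in $[0,1]$, it gives
\[
\E F(\Ph+W_{j_r})=\E[F(\Ph)U],\qquad U=\frac1m\sum_x\varphi(x),
\]
where the sum is over the artificial units of cohort $t_{j_r}^*$. The variable $mU$ is
compound Poisson with mean $m$, variance at most $m/c$ and jumps at most $1/c$.
Bernstein's inequality gives $\P[|U-1|>\gamma]\le2e^{-cm\gamma^2/3}\le n^{-10}$. By the
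Cauchy--Schwarz inequality, $\E[|U-1|\1(|U-1|>\gamma)]\le n^{-5}$. Therefore
\[
|\psi_r-\psi_{r-1}|\le\gamma\psi_{r-1}+n^{-5}.
\]
Since $k\gamma\le d\gamma\to0$, iterating backwards shows that
$\psi_r\le C(\psi_k+dn^{-5})$ for all $r$. Summing over $r$ then gives
$|\psi_k-\psi_0|\le Cd\gamma\psi_k+Cn^{-4}$. Now $\psi_0$ is determined by $W_l$ and
$\F_l$, so $\E[\psi_0\varepsilon_l^s|\F_l]=0$ by Assumption~\ref{as:ld} and
Lemma~\ref{lem:id}. Also $\varepsilon_l^s$ is $\mathcal H$-measurable and
$\psi_k=\E[\Psi|\mathcal H]$. These facts prove \eqref{eq:mask}.

\emph{Step 4: conclusion.} Let $\zeta_l$ be the sign of $\E[Q_l''|\G_l]$. If
$\N_i\cap\N_l=\emptyset$, deleting $\N_i$ leaves $\Omega_l$ intact. By anonymity,
\[
\Psi=\zeta_l\,\tilde u_i\big(\tilde K_l^s-\tilde K_l^s(\N_i)\big)/(\bar\kappa^2b_i)
\]
is then $\G_l$-measurable, with $|\Psi|\le1$ and the convention $0/0=0$. Multiply
\eqref{eq:mask} by the $\F_l$-measurable variable $\bar\kappa^2b_i$, take expectations,
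and sum over $i$, $l$ and $s$. This yields
\begin{align*}
\sum_l\E\big|\E[Q_l''|\G_l]\big|
&\le Cd\gamma\,\E\sum_i|\tilde u_i|\sum_{l\notin\N_i}\sum_s
\big|\tilde K_l^s-\tilde K_l^s(\N_i)\big|\,|\varepsilon_l^s|+C\bar\kappa^2n^{-2}\\
&\le Cnd^2\bar\kappa\gamma+o(1),
\end{align*}
where the second line uses $\E[b_ib_l|\W,\Ph]\le C$ and stability. By
\eqref{eq:gamma} and Step~2, $e_2=o(n)$.

We have shown that $\Lambda^*(\sigma_n^2)\le\Lambda^*(n)\to0$. By \eqref{eq:close},
$\sigma_n/|\tilde S|=O_\P(1)$. The argument that led to \eqref{eq:oracle} therefore
applies to $(\tilde S,\tilde V)$, and \eqref{eq:close} transfers its conclusion to
$(S,V)$. Since $\ell\le d\bar\kappa=o(\sqrt n)$, the last paragraph of the proof of
Theorem~\ref{thm:feasible} gives \eqref{eq:clt}. $\square$

\section{Proofs of Auxiliary Results}

\subsection*{Proof of Lemma \ref{lem:stein}}

By rescaling we may take $v=1$. Write $\Lambda^*=\Lambda^*(1)$. Because $u^{(i)}$
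vanishes on $\N_i$, we have $\sum_{j\in\N_i}|u_j|\le H$ for every $i$. Hence, if $S'$
and $V'$ are computed from any vector $u'$ with $\norm{u-u'}_1\le H$, expanding the
quadratic form gives
\begin{equation}\label{eq:pert}
|S-S'|\le H,\qquad|V-V'|\le3H^2 .
\end{equation}

\emph{Step 1: an approximate Stein identity.} Let $g(y,z)$ be such that $g$, $g_y$,
$g_z$, $g_{yy}$ and $g_{yz}$ are bounded in absolute value by one. We show that
\begin{equation}\label{eq:stein}
\big|\E[Sg(S,V)-Vg_y(S,V)]\big|\le8\Lambda^* .
\end{equation}
Let $S_i$ and $V_i$ be computed from $u^{(i)}$. They are $\mathcal A_i$-measurable, so
$\sum_i|\E[u_ig(S_i,V_i)]|\le e_1$. Changing one argument of $g$ at a time and using
\eqref{eq:pert},
\[
\big|g(S,V)-g(S_i,V_i)-g_y(S,V)(S-S_i)\big|\le H^2/2+3H^2 .
\]
Moreover, $S-S_i=\sum_{l\in\N_i}u_l+\sum_{l\notin\N_i}(u_l-u_l^{(i)})$, so
$\sum_iu_i(S-S_i)=V+\sum_lQ_l$. The left side of \eqref{eq:stein} is thus at most
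\[
e_1+4\E[\norm u_1H^2]+\sum_l\big|\E[Q_lg_y(S,V)]\big|.
\]
Let $S_l'$ and $V_l'$ be computed from $u$ after setting the entries in $\N_l$ to zero.
They are $\G_l$-measurable, so $\sum_l|\E[Q_lg_y(S_l',V_l')]|\le e_2$. By
\eqref{eq:pert},
\[
|g_y(S,V)-g_y(S_l',V_l')|\le\min\{2,H+3H^2\}\le4H.
\]
Since $\sum_l|Q_l|\le\norm u_1H$, \eqref{eq:stein} follows.

\emph{Step 2: proof of \eqref{eq:be}.} Let $h\in C^1[0,1]$ satisfy $|h'|\le1$, and put
$\tilde h(x)=h(\Phi(x))-\int_0^1h$. Then $|\tilde h|\le1$, $|\tilde h'|\le\Phi'$, and
$\tilde h$ has mean zero under the standard normal law. The bounded solution of
$f'(x)-xf(x)=\tilde h(x)$ is
\[
f(x)=-\int_0^\infty\tilde h(x+t)e^{-xt-t^2/2}\,dt
=\int_0^\infty\tilde h(x-t)e^{xt-t^2/2}\,dt .
\]
Use the first form for $x\ge0$ and the second for $x\le0$, and differentiate under the
integral. This gives $|f|\le C/(1+|x|)$ and $|f'|\le C/(1+|x|)^2$. From
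$f''=f+xf'+\tilde h'$ we also get $|f''|\le C/(1+|x|)$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals one on
$[1,\infty)$. Let $g(y,z)=\chi(z)z^{-1/2}f(y/\sqrt z)$, extended by zero for $z\le1/2$.
The functions $f$, $f'$, $f''$, $xf'$ and $xf''$ are bounded by an absolute constant, and
hence so are the five functions in Step~1. Since
$zg_y-yg=\chi(z)\tilde h(y/\sqrt z)$, \eqref{eq:stein} gives
\[
\big|\E[\chi(V)\tilde h(S/\sqrt V)]\big|\le C\Lambda^* .
\]
Bound the indicator of $[0,\Phi(x)]$ above and below by smooth functions that have
slope at most $2/\delta$ and integrals within $\delta$ of $\Phi(x)$. This yields
\[
\big|\E\big[\chi(V)\big(\1(S/\sqrt V\le x)-\Phi(x)\big)\big]\big|
\le\delta+C\Lambda^*/\delta .
\]
Optimize over $\delta$ and use $\E[1-\chi(V)]\le\P[V<1]$.

\emph{Step 3: proof of \eqref{eq:small}.} Take
$g(y,z)=(1-\chi(z/2))R^{-1}\tanh(y/R)$. The five functions in Step~1 are bounded
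uniformly in $R\ge1$. We have $zg_y\le2/R^2$ and
$yg\ge\tanh(1)\,\1(z\le1,|y|>R)$. So \eqref{eq:stein} gives
$\P[V\le1,|S|>R]\le C/R^2+C\Lambda^*$. $\square$

\subsection*{Proof of Lemma \ref{lem:conc}}

We use the coloring argument of \citet{Janson}. Each unit has at most $d-1$ other
neighbors, so $\mathcal I$ splits into $d$ classes, none of which contains two
neighbors. Each member of a class is independent of the other members and of
$(Z_k)_{k\in A}$, taken jointly. The members of a class are therefore independent, with
their original marginal laws, also after conditioning on $(Z_k)_{k\in A}$. Let
$\xi_1,\ldots,\xi_d$ be the class sums. By H\"older's inequality,
\[
\E e^{\pm\xi/d}\le\prod_{k=1}^d\big(\E e^{\pm\xi_k}\big)^{1/d}
\le\exp\big\{(e^{\pm1}-1)\E\xi/d\big\}.
\]
Both bounds follow from Markov's inequality, because $e-1\le2$ and $1-e^{-1}\ge1/2$.
$\square$

\end{document}
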